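\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dom}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}

\title{The Width and Height of the Sidorenko Order on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the $n$-vertex trees by writing $H\dom T$ if every graph receives at least as many homomorphisms from $H$ as from $T$. Behague, Crudele, Noel and Simbaqueba asked for the asymptotic width and height of this poset, which goes back to Leontovich and Sidorenko. We prove that its width is $(C+o(1))\rho^{-n}n^{-3}$, where $C>0$ and $\rho^{-1}=2.955\ldots$ is Otter's constant. We also prove that its height is only polynomial: it is $\Omega(n^{3/2})$ and $O(n^2\log n)$. The main tool is an explicit parameter which is strictly monotone on the whole poset. It leads to a structure theorem: after discarding a vanishing proportion of the trees, every remaining inequality is obtained by exchanging pendant subtrees of polylogarithmic size.
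\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $\hom(H,G)$ count the \emph{homomorphisms} from $H$ to $G$, that is, the maps $V(H)\to V(G)$ which send edges to edges. Write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and let $t(H,G):=\hom(H,G)/|G|^{|H|}$. Following Behague, Crudele, Noel and Simbaqueba~\cite{BCNS}, write $H\dom T$ if
\[t(H,G)^{e(T)}\geq t(T,G)^{e(H)}\quad\text{for all graphs }G.\]
Relations of this form include the Erd\H{o}s--Simonovits inequality for paths, proved by Sa\u{g}lam~\cite{Saglam}. They are also the subject of Sidorenko's Conjecture, to which a counterexample was recently announced~\cite{OpenAI}.

Let $\cT_n$ be the set of $n$-vertex trees up to isomorphism. On $\cT_n$, the relation $\dom$ is a partial order, and it says that $\hom(H,G)\geq\hom(T,G)$ for all $G$. Hoffman~\cite{Hoffman} showed that the star lies above the path, and Sidorenko~\cite{Sidorenko} showed that it lies above every tree. Leontovich~\cite{Leontovich} discovered that the path need not lie below every tree; see~\cite{CL,GMNR} for later work in this direction. Necessary conditions for comparability, in terms of degrees, radius and bipartition, appear in~\cite{Leontovich,Sidorenko,BCNS}, and the order on trees with at most $8$ vertices is computed in~\cite{BCNS}.

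Any one pair of trees can be compared by a linear program of Kopparty and Rossman. A \emph{certificate} from $H$ to $T$ is a random homomorphism $\varphi:H\to T$ under which every vertex and every edge of $T$ has exactly one preimage in expectation. For trees of equal order, their criterion takes the following form.

\begin{thm}[{Kopparty and Rossman~\cite{KR}; see~\cite[Section~2]{BCNS}}]\label{th:KR}
Trees $H,T\in\cT_n$ satisfy $H\dom T$ if and only if there is a certificate from $H$ to $T$.
\end{thm}

This criterion does not reveal the shape of the poset as a whole. The authors of~\cite[Section~8]{BCNS} posed the problem of estimating its \emph{width} and \emph{height}, the maximum sizes of an antichain and of a chain, as $n\to\infty$. We are not aware of any earlier result on this problem. Our main theorem solves it for the width.

\begin{thm}\label{th:width}
There is a constant $\sigma\in(0,\infty)$ such that the width of $(\cT_n,\dom)$ is
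\[(1+o(1))\,\frac{|\cT_n|}{\sigma\sqrt{2\pi n}}.\]
\end{thm}

By Otter's formula~\eqref{eq:otter} below, this is $(C+o(1))\rho^{-n}n^{-3}$. For the height, counting homomorphisms to a fixed graph gives nothing better than an exponential bound. We show that the truth is polynomial, although we do not determine the exponent.

\begin{thm}\label{th:height}
The height of $(\cT_n,\dom)$ is $\Omega(n^{3/2})$ and $O(n^2\log n)$.
\end{thm}

The upper bound comes from an explicit parameter $\Phi(T)=O(n\log n)$ which drops by at least $1/(8n)$ along every strict relation (Theorem~\ref{th:potential}). Its closest precursors are Leontovich's theorem that $H\dom T$ forces majorization of the degree sequences, and Sidorenko's analysis of the case of equal degree sequences~\cite{Leontovich,Sidorenko}.

Theorem~\ref{th:width} rests on a description of all relations between typical trees. In a rooted tree $T$, let $T_v$ be the rooted subtree formed by $v$ and its descendants. The \emph{branches} at $v$ are the trees $T_w$ for the children $w$ of $v$. For rooted trees, $B\dom B'$ will mean that there is a \emph{rooted certificate}, one that always maps root to root. When we use the language of rooted trees for $T\in\cT_n$, the root is a fixed centroid, so that $|T_v|\leq n/2$ for all other vertices $v$. Certificates between members of $\cT_n$ are not required to respect these roots.

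\begin{defn}
The \emph{$L$-core} of $T$ is the subtree induced by the root and the vertices $v$ with $|T_v|>L$. The \emph{bush} $B_v$ at a core vertex $v$ is the rooted tree consisting of $v$ and its branches of order at most $L$. Write $H\dom_L T$ if there is an isomorphism between the $L$-cores (preserving the root, in the case of rooted trees) under which every bush $B$ of $H$ corresponds to a bush $B'$ of $T$ with $B\dom B'$.
\end{defn}

For $T\in\cT_n$ with $n>2L$, the edges of the core are those that have more than $L$ vertices on each side, so the choice of centroid is irrelevant. Gluing certificates shows that $H\dom_LT$ implies $H\dom T$. For almost all trees, the converse holds as well.

\begin{thm}\label{th:local}
Let $L=\lceil(\log n)^{501}\rceil$. There is a set of $(1-o(1))|\cT_n|$ trees in $\cT_n$, any two of which satisfy $H\dom T$ if and only if $H\dom_LT$.
\end{thm}

Section~\ref{sec:basics} collects general facts about certificates. In Section~\ref{sec:height}, we construct $\Phi$ and prove Theorem~\ref{th:height}. Section~\ref{sec:random} contains a concentration estimate for random trees, which we combine with a local version of $\Phi$ in Section~\ref{sec:local} to obtain Theorem~\ref{th:local}. Theorem~\ref{th:width} is proved in Section~\ref{sec:width}, and Section~\ref{sec:conclusion} discusses what remains open. Logarithms are natural, and $c,C$ denote positive absolute constants which may change from line to line.

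\section{Basic Properties of Certificates}\label{sec:basics}

In this section, we record how a certificate $\varphi:H\to T$ interacts with the subtrees of $T$. Note that a certificate forces $|H|=|T|$, and that a composition of independent certificates is a certificate. We start with an example.

\begin{ex}\label{ex:partitions}
Given non-negative integers $\lambda=(\lambda_1,\dots,\lambda_k)$, let $B(\lambda)$ consist of a root with $k$ children, the $i$th of which has $\lambda_i$ children, all leaves. If $\lambda$ majorizes $\mu$, then $\mu=\lambda P$ for a doubly stochastic matrix $P$. Map root to root, map the $i$th child to the $j$th child with probability $P_{ij}$, and map its children to uniformly random children of its image. This certifies that $B(\lambda)\dom B(\mu)$.
\end{ex}

Call $v\in V(T)$ \emph{pinned} if some vertex $v'$ of $H$ is mapped to $v$ with probability one. In this case, $v'$ is almost surely the only preimage of $v$.

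\begin{lem}\label{lem:pinned}
The pinned vertices, if there are any, form a subtree of $T$. If $Y$ is a subtree of pinned vertices, then $v\mapsto v'$ is an isomorphism from $Y$ to a subtree $Y'$ of $H$. For each $v\in V(Y)$, the map $\varphi$ restricts to a rooted certificate from the component of $H-E(Y')$ at $v'$ to the component of $T-E(Y)$ at $v$.
\end{lem}

\begin{proof}
Let $v$ and $w$ be pinned. The path from $v'$ to $w'$ is mapped to a walk from $v$ to $w$. This walk visits each vertex of the path from $v$ to $w$ at least once, and hence almost surely exactly once. A walk in a tree can only rejoin a path at the vertex where it left, so the walk is the path itself. This proves the first two assertions. The last follows because no vertex outside $Y'$ is mapped into $Y$.
\end{proof}

For a set $X$ of vertices, let $\partial X$ be the set of edges with exactly one end in $X$. We identify sets of vertices with the subgraphs that they induce.

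\begin{lem}\label{lem:components}
If $A$ is a subtree of $T$ and $K$ ranges over the components of $\varphi^{-1}(A)$, then
\[\E\sum_K1=1,\qquad \E\sum_K|K|=|A|,\qquad \E\sum_K|\partial K|=|\partial A|.\]
\end{lem}

\begin{proof}
In expectation, the forest $\varphi^{-1}(A)$ has $|A|$ vertices, $|A|-1$ edges and $|\partial A|$ boundary edges.
\end{proof}

For $v\in V(T)$, give each pair $(\varphi,u)$ with $\varphi(u)=v$ the probability of $\varphi$. This defines a probability measure $\PP_v$, with expectation $\E_v$. For every function $f$ on $V(H)$, we have
\begin{equation}\label{eq:sum}
\sum_{v\in V(T)}\E_vf(u)=\sum_{u\in V(H)}f(u).
\end{equation}
Writing $d(\cdot)$ for the degree, we also have $\E_vd(u)=d(v)$.

Now let $H,T\in\cT_n$ with $n\geq2$. Put $s(v):=\min\{|T_v|,n/2\}$, and define $s$ on $H$ in the same way. Then $d(v)\leq2s(v)$. Moreover, if any edge at $v$ is deleted, then the component containing $v$ has at least $s(v)$ vertices. If $\varphi(u)=v$, let $j=j(u)$ be the number of edges at $u$ that are mapped to the edge from $v$ to its parent; when $v$ is the root, set $j:=1$. Thus $\E_vj=1$.

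\begin{lem}\label{lem:size}
For every $v\in V(T)$, we have $s(v)-\E_vs(u)\geq\frac12\E_v|j-1|$.
\end{lem}

\begin{proof}
This is trivial for the root, so let $v$ be another vertex. Let $K$ be a component of $\varphi^{-1}(T_v)$ containing $k$ preimages of $v$, and let $q=|\partial K|$. Note that $q$ is the sum of $j(u)$ over these preimages. We claim that
\[\sum_{u\in K,\ \varphi(u)=v}\big(s(u)+(j(u)-1)_+\big)\leq|K|+\frac n2(q+k-2).\]
If $q=0$, then $|K|=n$ and the right side is $kn/2$. If $q=1$, then the vertex on the boundary edge has $s(u)\leq|K|$, and the other $k-1$ have $s(u)\leq n/2$. If $q\geq2$, then the left side is at most $kn/2+q-1$, and the right side is at least this large.

Sum over $K$ and take expectations. By Lemma~\ref{lem:components}, we get $\E_vs(u)+\E_v(j-1)_+\leq s(v)$. Since $\E_vj=1$, we have $\E_v(j-1)_+=\frac12\E_v|j-1|$.
\end{proof}

\section{A Strictly Monotone Parameter}\label{sec:height}

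The aim of this section is to prove Theorem~\ref{th:height}. Fix a certificate $\varphi$ from $H$ to $T$, where $H,T\in\cT_n$. We first measure how far $\varphi$ is from behaving like an isomorphism at a given vertex, and then find a parameter whose decrease bounds this quantity.

\subsection{Defects}

Call $v$ \emph{small} if $|T_v|\leq n/3$ and \emph{large} otherwise, and likewise in $H$. The \emph{type} of $v$ is the isomorphism class of $T_v$. Let $w$ be a small child of $v$, and let $uu'$ be an edge with $\varphi(u)=v$ and $\varphi(u')=w$. Call $uu'$ \emph{good} if $u'$ is a child of $u$ with the same type as $w$, and \emph{bad} otherwise. Let $\beta(w)$ be the expected number of bad edges mapped to $vw$. Let $m(w)$ be the number of children of $v$ with the same type as $w$.

Suppose that $\varphi(u)=v$, and let $\tau$ range over the types of the small children of $v$. Let $y_\tau$ be the number of children of $v$ of type $\tau$. Among the edges at $u$ whose other end is mapped to a small child of $v$, let $b$ count the bad ones, and let $g_\tau$ count the good ones for which this child has type $\tau$. Put $z:=g-y$, and let $|z|$ be its Euclidean norm.

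\begin{defn}
The \emph{defect} of $(\varphi,u)$ is
\[D:=\tfrac12\Big(\min\{|z|^2,2\}+b+|j-1|+\mathbf 1[d(u)\neq d(v)]\Big),\]
and $\eps(v):=\E_vD$.
\end{defn}

\begin{lem}\label{lem:beta}
If $v$ is small, then $\beta(v)\leq\eps(v)$.
\end{lem}

\begin{proof}
Suppose that $D=0$. Then one edge at $u$ is mapped towards the parent of $v$, and the others lead to copies of the branches at $v$, with the correct multiplicities. The side of the first edge containing $u$ is therefore a copy of $T_v$. It has fewer than $n/2$ vertices, so it is $H_u$ and the edge is good. Hence $\beta(v)\leq\PP_v(D>0)$.

All children of $v$ are small, so $d(u)-d(v)=\sum_\tau z_\tau+b+(j-1)$. This identity rules out $D=1/2$. Thus $D>0$ implies $D\geq1$.
\end{proof}

\begin{lem}\label{lem:large}
If $H\not\cong T$, then $\sum_{v\text{ large}}\eps(v)\geq1/4$.
\end{lem}

\begin{proof}
The root of $T$ has at most two large children, and any other vertex has at most one. So the large vertices form a path $P$ containing the root.

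Suppose that $D=0$ throughout some component $K$ of $\varphi^{-1}(P)$. Every vertex of $K$ then carries copies of the small branches at its image. If this image is not the root, then exactly one further edge is mapped upwards and, if the image has a large child, exactly one is mapped towards that child. Following edges upwards, we find a vertex of $K$ which is mapped to the root. Each edge of $K$ at this vertex leads to a copy of a large branch at the root of $T$.

Since $H\not\cong T$, the root must have two large children $w_1,w_2$, and $K$ must contain two preimages of the same $w_i$. Thus $H$ is isomorphic to the tree $T^i$ obtained from $T$ by replacing the other large branch with a second copy of $T_{w_i}$. This is possible for only one value of $i$. Otherwise $T^1\cong T^2$, and the root is the unique centroid of both, which gives $T_{w_1}\cong T_{w_2}$ and $H\cong T$.

As $w_i$ has one preimage in expectation, the expected number of such components $K$ is at most $1/2$. By Lemma~\ref{lem:components}, the expected number of other components is at least $1/2$. Each of them contains a vertex with $D\geq1/2$.
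\end{proof}

\subsection{Counting Twins}

Let $Q(v)$ be the number of unordered pairs of small children of $v$ that have the same type. For $0\leq\gamma\leq\frac3{2n}$, put $\omega(v):=1/s(v)-\gamma$, so that $\frac1{4s(v)}\leq\omega(v)\leq\frac1{s(v)}$. For a sufficiently large absolute constant $C_0$, define
\[F_\gamma(v):=\omega(v)Q(v)+C_0\,d(v)\log\frac{d(v)^2}{s(v)}.\]
Note that $0\leq\omega(v)Q(v)\leq Q(v)/s(v)\leq d(v)$. The next inequality is the key to all of our results. It matters that the sum on its right side carries no constant factor, since the inequality will be iterated through all levels of the tree.

\begin{lem}\label{lem:key}
For every $v\in V(T)$, with $w$ ranging over the small children of $v$,
\[\E_vF_\gamma(u)-F_\gamma(v)\geq\omega(v)\Big(\eps(v)-\sum_wm(w)\beta(w)\Big).\]
\end{lem}

\begin{proof}
Write $d,s,\omega$ for the values at $v$ and $d',s',\omega'$ for the values at $u$, and let $x:=s'/s$. Let $R$ be the amount by which the function $d\log(d^2/s)$, evaluated at $(d',s')$, exceeds its linear approximation at $(d,s)$. A direct calculation gives $R=I(d',d)+I(d',xd)$, where
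\[I(p,q):=p\log(p/q)-p+q\geq(\sqrt p-\sqrt q)^2.\]
Consequently,
\begin{equation}\label{eq:R}
R\geq(\sqrt{d'}-\sqrt d)^2\qquad\text{and}\qquad R\geq\tfrac12d(1-\sqrt x)^2.
\end{equation}
In particular, if $d'\neq d$, then $R\geq1/(6d)\geq\omega/12$. Since $\E_vd'=d$, Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:convex}
\E_v\Big(d'\log\frac{d'^2}{s'}\Big)-d\log\frac{d^2}s=\E_vR+\frac ds(s-\E_vs')\geq\E_vR+\frac\omega2\E_v|j-1|.
\end{equation}

Let $\bar y_\tau:=y_\tau-1/2$. We claim that, for every $(\varphi,u)$,
\begin{equation}\label{eq:pointwise}
\omega'Q(u)-\omega Q(v)+\frac{x-1}sQ(v)-\omega\langle\bar y,z\rangle-\frac\omega2\min\{|z|^2,2\}\geq-CR.
\end{equation}
First suppose that $x\notin[1/2,2]$. By~\eqref{eq:R}, we have $d\leq24R$ and $d'\leq2d+2R$. Since $\langle\bar y,z\rangle\leq dd'$, the left side of~\eqref{eq:pointwise} is at least $-2d-2d'-1\geq-CR$.

Now suppose that $x\in[1/2,2]$, so that $R\geq d(x-1)^2/12$. Counting only the children of $u$ reached by good edges gives
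\[Q(u)\geq\sum_\tau\binom{g_\tau}2=Q(v)+\langle\bar y,z\rangle+\frac{|z|^2}2.\]
Also, $\omega'-\omega=(1/x-1)/s\geq(1-x)/s$. Let $\Delta:=|\omega'-\omega|$. The left side of~\eqref{eq:pointwise} is then at least
\[-\Delta(d|z|+1)+\frac{\omega'}2(|z|^2-2)_+\geq-3\Delta d-\frac{\Delta^2d^2}{\omega'}.\]
The last inequality is immediate for $|z|\leq2$, and for $|z|\geq2$ it follows from $|z|^2-2\geq|z|^2/2$ by completing the square. Since $s$ and $s'$ are multiples of $1/2$, either $x=1$ or $1/s\leq2|x-1|$. Hence $\Delta\leq2|x-1|/s\leq4(x-1)^2$. Using $\omega'\geq1/(8s)$ and $d\leq2s$, we also get $\Delta^2d^2/\omega'\leq64d(x-1)^2$. This proves~\eqref{eq:pointwise}.

The expectation of $z_\tau$ is minus the sum of $\beta(w)$ over the children $w$ of type $\tau$. Therefore
\[\E_v\langle\bar y,z\rangle=\tfrac12\E_vb-\sum_wm(w)\beta(w).\]
As $\E_vx\leq1$ by Lemma~\ref{lem:size}, taking expectations in~\eqref{eq:pointwise} yields
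\[\E_v\big(\omega'Q(u)\big)-\omega Q(v)\geq\frac\omega2\E_v\big(\min\{|z|^2,2\}+b\big)-\omega\sum_wm(w)\beta(w)-C\,\E_vR.\]
Take $C_0\geq C+6$ and add $C_0$ times~\eqref{eq:convex}. Since $6R\geq\frac\omega2\mathbf 1[d'\neq d]$, the lemma follows.
\end{proof}

\begin{thm}\label{th:potential}
For $T\in\cT_n$, let $\Phi(T):=\sum_{v\in V(T)}F_{3/(2n)}(v)$. Then $|\Phi(T)|=O(n\log n)$. If $H,T\in\cT_n$ are distinct and $H\dom T$, then $\Phi(H)\geq\Phi(T)+\frac1{8n}$.
\end{thm}

\begin{proof}
The first assertion holds because $|F_\gamma(v)|=O(d(v)\log n)$. For the second, we check that every small child $w$ of a vertex $v$ satisfies
\begin{equation}\label{eq:weights}
m(w)\,\omega(v)\leq\omega(w).
\end{equation}
If $v$ is not the root, this follows from $m(w)s(w)\leq s(v)$, for any $\gamma$. If $v$ is the root, then $\omega(v)=\frac1{2n}$, while $1/s(w)\geq\max\{m(w),3\}/n\geq(m(w)+3)/(2n)$.

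By~\eqref{eq:weights} and Lemmas~\ref{lem:beta} and~\ref{lem:key},
\begin{equation}\label{eq:telescope}
\E_vF_\gamma(u)-F_\gamma(v)\geq\omega(v)\eps(v)-\sum_w\omega(w)\eps(w).
\end{equation}
Sum over $v$ and apply~\eqref{eq:sum}. The terms of the small vertices cancel, and so Lemma~\ref{lem:large} gives
\[\Phi(H)-\Phi(T)\geq\sum_{v\text{ large}}\omega(v)\eps(v)\geq\frac1{2n}\cdot\frac14.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
The upper bound is immediate from Theorem~\ref{th:potential}. For the lower bound, let $m=\lfloor(n-1)/2\rfloor$. Greene and Kleitman~\cite{GK} showed that the longest chain of partitions of $m$ under majorization has length $\Theta(m^{3/2})$. Pad each partition with zeros to length $n-1-m$ and apply Example~\ref{ex:partitions}. The resulting trees have distinct degree sequences, and so they form a chain of the same length in $\cT_n$.
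\end{proof}

We will need the following consequence for rooted trees.

\begin{cor}\label{cor:rooted}
The relation $\dom$ is a partial order of height $O(b^3)$ on the rooted trees with $b$ vertices.
\end{cor}

\begin{proof}
Attach a path with $3b$ new vertices to the root of $B$. This preserves $\dom$. It is also injective on isomorphism classes: exactly two edges of the new tree cut off $b$ vertices, and the rooted trees that they cut off are $B$ and a path. Now apply Theorem~\ref{th:potential}.
\end{proof}

\section{Random Trees}\label{sec:random}

Here we show that local statistics of a random tree are evenly spread over all of its parts. Let $a_n:=|\cT_n|$ and let $r_n$ be the number of rooted trees of order $n$. Otter~\cite{Otter} proved that, for $\rho=0.338\ldots$ and constants $c_{\mathrm r},c_{\mathrm u}>0$,
\begin{equation}\label{eq:otter}
r_n\sim c_{\mathrm r}\rho^{-n}n^{-3/2},\qquad a_n\sim c_{\mathrm u}\rho^{-n}n^{-5/2},\qquad\sum_{n\geq1}r_n\rho^n=1.
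\end{equation}
Let $\mathsf B$ be the random rooted tree which equals $B$ with probability $\rho^{|B|}$, and let $\alpha$ be a uniformly random automorphism of $\mathsf B$. A vertex is \emph{fixed} if $\alpha$ fixes it. The \emph{block} of a fixed vertex consists of that vertex and the branches at it that are moved by $\alpha$.

We use a standard description of this pair; see~\cite{BFKV,PS}. The multiplicities of the types $\tau$ among the branches at the root are independent and geometric. It follows that the numbers of $i$-cycles of branches of type $\tau$ are independent Poisson variables with means $\rho^{i|\tau|}/i$. So the root has a Poisson$(1)$ number of fixed branches, which are independent copies of $(\mathsf B,\alpha)$, and its block is independent of them. The order of the block has a finite exponential moment, since it only involves cycles with $i\geq2$. In particular, so does the degree of the root.

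List the fixed vertices of an infinite sequence of independent copies of $(\mathsf B,\alpha)$ in depth-first order, with siblings ordered at random. Let $\xi_i$ be the number of fixed children of the $i$th vertex, and let $Y_i$ be its block. By the above, the pairs $(\xi_i,Y_i)$ are independent and identically distributed.

\begin{defn}
An \emph{$\ell$-local function} assigns to each vertex $v$ a value $f(v)\in[0,1]$ which depends only on the type of $v$ and on whether $v$ is fixed, and which is zero if $|T_v|>\ell$. Write $f(X):=\sum_{v\in X}f(v)$ and $\kappa(f):=\E f(Y_1)/\E|Y_1|$. A rooted tree (with an automorphism, if $f$ refers to one) is \emph{$(f,\ell)$-balanced} if every set $X$ of its vertices satisfies
\[\big|f(X)-\kappa(f)|X|\big|\leq\ell^{-9}|X|+\ell^{13}(1+|\partial X|).\]
\end{defn}

\begin{lem}\label{lem:concentration}
Let $\ell$ be sufficiently large and let $f$ be $\ell$-local. With probability at least $1-CN^2e^{-c\ell}$, either $|\mathsf B|>N$ or all of the following hold: $(\mathsf B,\alpha)$ is $(f,\ell)$-balanced, all degrees are less than $\ell$, and no two vertices share a type of order at least $\ell$.
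\end{lem}

\begin{proof}
We may assume that $\xi_i,|Y_i|<\ell/2$ for all $i\leq N$, as this fails with probability at most $CNe^{-c\ell}$. This bounds the degrees, and it implies that all vertices with types of order at least $\ell$ are fixed. Two vertices of the same type have disjoint subtrees. Once the earlier subtree has been explored, the later one is a fresh copy of $\mathsf B$. So a repeated type of order at least $\ell$ has probability at most $N^2\rho^\ell$.

Let $W_i:=f(Y_i)-\kappa(f)|Y_i|$. Then $\E W_i=0$ and $|W_i|\leq|Y_i|$, so $\E e^{xW_i}\leq e^{Cx^2}$ for $|x|\leq c$. Moreover, $W_i$ is determined by the pairs with indices $i,\dots,i+\ell-1$. Thus the $W_i$ within a residue class modulo $\ell$ are independent. For an interval $J$ and $x=\pm\ell^{-11}$, H\"older's Inequality gives $\E\exp(x\sum_{i\in J}W_i)\leq\exp(Cx^2\ell|J|)$. By Markov's Inequality, with probability at least $1-2N^2e^{-\ell}$, all intervals $J\subseteq\{1,\dots,N\}$ satisfy
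\[\Big|\sum_{i\in J}W_i\Big|\leq\ell^{-9}|J|+\ell^{12}.\]

Now let $X$ be any set of vertices. The fixed vertices in $X$ form at most $1+|\partial X|$ intervals in depth-first order. The union of their blocks differs from $X$ only inside blocks that contain an edge of $\partial X$, and so in at most $\ell|\partial X|$ vertices. The balance condition follows.
\end{proof}

This estimate transfers to a uniformly random $T\in\cT_n$ with a uniformly random automorphism $\alpha$. The probability that $T$ has an automorphism moving its root is at most $r_{\lfloor n/2\rfloor}/a_n\leq Ce^{-cn}$. For every other $T$, the pair $(T,\alpha)$ is more likely than it is in the model above by a factor of
\begin{equation}\label{eq:transfer}
\rho^{-n}/a_n=O(n^{5/2}).
\end{equation}

\section{Inequalities Between Typical Trees}\label{sec:local}

We now turn to Theorem~\ref{th:local}. We will show that a certificate between two typical trees is deterministic outside of small pendant subtrees. This requires a truncated version of $F_0$. For large $\ell$, let
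\[\theta_\ell(v):=\begin{cases}F_0(v)+\ell^2(\ell+1-|T_v|)^2&\text{if }|T_v|\leq\ell,\\0&\text{otherwise.}\end{cases}\]
When $n\geq3\ell$, this depends only on the type of $v$, and we use the same function of the type in all rooted trees. A vertex of degree at most $\ell$ has $F_0(v)\leq\ell^2$, and a vertex with $|T_v|\leq\ell$ has $|F_0(v)|\leq\ell^2$. In particular, $\ell^{-5}\theta_\ell$ is $\ell$-local. By a \emph{fringe} of $T$, we mean a subtree $T_v$ where $v$ is not the root.

\begin{lem}\label{lem:truncated}
Let $\ell$ be sufficiently large, let $n\geq3\ell$, and let $\varphi$ be a certificate between trees $H,T\in\cT_n$ of maximum degree at most $\ell$. For every fringe $A$ of $T$,
\[\sum_{a\in A,\ |T_a|=\ell}\beta(a)\leq\ell\,\big(\E\theta_\ell(\varphi^{-1}(A))-\theta_\ell(A)\big).\]
\end{lem}

\begin{proof}
Suppose that $|T_v|\leq\ell$. The function $\psi(s):=(\ell+1-s)_+^2$ is convex and non-increasing, and on $[\ell+1,\infty)$ it exceeds its tangent at $s(v)$ by at least $1$. By Lemma~\ref{lem:size}, we get $\E_v\psi(s(u))-\psi(s(v))\geq\PP_v(s(u)>\ell)$. As $v$ is not the root, \eqref{eq:telescope} is valid with $\gamma=0$. Hence
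\[\E_v\theta_\ell(u)-\theta_\ell(v)\geq\E_vF_0(u)-F_0(v)\geq\frac{\eps(v)}{|T_v|}-\sum_{w\text{ child of }v}\frac{\eps(w)}{|T_w|}.\]
If $|T_v|>\ell$, then $\E_v\theta_\ell(u)-\theta_\ell(v)\geq0$. Sum over $v\in A$. After cancellation, only non-negative terms remain, and they include $\eps(a)/\ell$ for each $a\in A$ with $|T_a|=\ell$. Lemma~\ref{lem:beta} completes the proof.
\end{proof}

\begin{defn}
Given a large integer $L$, let $\ell:=\lfloor L^{1/500}\rfloor$ and $k:=\ell^{22}$. A rooted tree, or a member of $\cT_n$, is \emph{$L$-typical} if
\begin{itemize}
\item all degrees are less than $\ell$, and no two vertices share a type of order at least $\ell$, and
\item for $m\in\{\ell,k\}$, it is $(f,m)$-balanced both for $f=m^{-5}\theta_m$ and for $f(v)=\mathbf 1[|T_v|=m]$.
\end{itemize}
\end{defn}

By Lemma~\ref{lem:concentration},
\begin{equation}\label{eq:atypical}
\PP\big(|\mathsf B|\leq N\text{ and }\mathsf B\text{ is not }L\text{-typical}\big)\leq CN^2\exp(-cL^{1/500}).
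\end{equation}

\begin{lem}\label{lem:rigid}
Let $L$ be sufficiently large and let $H$ and $T$ be $L$-typical. Suppose that either $H,T\in\cT_n$ with $n\geq L^2$ and $\varphi:H\to T$ is a certificate, or $H$ and $T$ are rooted trees and $\varphi$ is a rooted certificate. Then the subtree $Z$ of pinned vertices contains the root, and every component of $T-E(Z)$ has at most $L$ vertices.
\end{lem}

\begin{proof}
In the rooted case, attach a path with $\max\{L^2,3|T|\}$ new vertices to both roots, extend $\varphi$ by the identity, and let $n$ be the new order. The old vertices keep their subtrees, and only old vertices are mapped to old vertices. Below, we only consider fringes of the original tree $T$. In this way, the following two claims and their proofs apply to both cases.

\begin{claim}\label{claim:anchor}
Let $m\in\{\ell,k\}$ and let $A$ be a fringe of $T$ with $|A|\geq m^{22}$. Let $p$ be either $1$ or the probability that $A'$ is not a component of $\varphi^{-1}(A)$, where $A'$ is a fringe of $H$ isomorphic to $A$. Then some $a\in A$ has $|T_a|=m$ and $\beta(a)\leq6p/m$.
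\end{claim}

\begin{proof}
Let $K$ range over the components of $\varphi^{-1}(A)$, omitting $A'$ if it is given. By Lemma~\ref{lem:components}, the expected sums of $1$, $|K|$ and $|\partial K|$ are $p$, $p|A|$ and $p$, respectively. Apply the balance condition to each $K$ and to $A$. The terms involving $\kappa$ cancel, which leaves
\[\E\theta_m(\varphi^{-1}(A))-\theta_m(A)=\E\sum_K\theta_m(K)-p\,\theta_m(A)\leq2pm^5\big(m^{-9}|A|+2m^{13}\big)\leq6pm^{-4}|A|.\]
For the indicator $f$ of $|T_v|=m$, we have $\kappa(f)\geq r_m\rho^m/\E|Y_1|\geq cm^{-3/2}$. So, by balance, $A$ has at least $m^{-2}|A|$ vertices $a$ with $|T_a|=m$. The claim now follows from Lemma~\ref{lem:truncated}, with $m$ in place of $\ell$.
\end{proof}

The bound in Claim~\ref{claim:anchor} is proportional to $p$. This allows us to show that $p$ is exactly zero.

\begin{claim}\label{claim:pin}
Every fringe of $T$ with at least $k^{22}$ vertices contains a pinned vertex.
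\end{claim}

\begin{proof}
By Claim~\ref{claim:anchor} with $m=k$ and $p=1$, the fringe contains a vertex $v$ with $|T_v|=k$ and $\beta(v)<1$. Hence $H$ has a fringe $A'$ isomorphic to $A:=T_v$. Fix an isomorphism $w\mapsto w'$ from $A$ to $A'$, and let $p$ be the probability that $A'$ is not a component of $\varphi^{-1}(A)$. It suffices to show that $p=0$, for then the boundary edge of $A'$ is always mapped to that of $A$, and $\varphi(v')=v$.

Say that $w\in A$ is \emph{matched} if $\varphi$ maps $w'$ to $w$ and the parent of $w'$ to the parent of $w$. Claim~\ref{claim:anchor} with $m=\ell$ gives $a\in A$ with $|T_a|=\ell$ and $\beta(a)\leq6p/\ell$. Since $H$ is typical, $a'$ is its only vertex of this type. Therefore $a$ is matched with probability at least $1-6p/\ell$.

Call $\varphi$ \emph{regular} if, for every $w\in A$, all components of $\varphi^{-1}(T_w)$ are fringes of $H$. Let $\mathcal E$ be the event that $\varphi^{-1}(A)$ has a component with at least $n/2$ vertices. The components other than $A'$ have expected total order $pk$, so $\PP(\mathcal E)\leq2pk/n$. Outside $\mathcal E$, a component of $\varphi^{-1}(T_w)$ which is not a fringe has at least two boundary edges. By Lemma~\ref{lem:components}, the components $K$ of $\varphi^{-1}(T_w)$ satisfy $\E\sum_K(|\partial K|-1)=0$, and so
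\[\E\sum_K(|\partial K|-1)_+=\PP\big(\varphi(H)\subseteq T_w\big)\leq\PP(\mathcal E).\]
Thus $\varphi$ fails to be regular with probability at most $2pk(k+1)/n\leq p/2$.

Suppose that $\varphi$ is regular and that $w\neq v$ is matched. We claim that its parent $x$ is matched too. We know that $\varphi(x')=x$. If the parent of $x'$ were mapped to a child $y$ of $x$, then its component in $\varphi^{-1}(T_y)$ would be a fringe, and so would contain $x'$, a contradiction. By induction, if $\varphi$ is regular and $a$ is matched, then $v$ is matched. In that case, the component of $\varphi^{-1}(A)$ containing $v'$ is a fringe avoiding the parent of $v'$, so it is $A'$. We conclude that $p\leq6p/\ell+p/2$, whence $p=0$.
\end{proof}

In the rooted case, the root is pinned by definition. In the other case, the root has fewer than $\ell$ branches, each of order at most $n/2$. So two of them have at least $k^{22}=\ell^{484}$ vertices, and the root is pinned by Claim~\ref{claim:pin} and Lemma~\ref{lem:pinned}. Each component of $T-E(Z)$ now consists of a vertex of $Z$ and fewer than $\ell$ fringes without pinned vertices. By Claim~\ref{claim:pin}, it has at most $\ell^{485}\leq L$ vertices.
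\end{proof}

The conclusion extends to trees that lie between two typical trees.

\begin{cor}\label{cor:sandwich}
Let $L$ be sufficiently large, and let $H\dom H'\dom T'\dom T$ be rooted trees, or members of $\cT_n$ with $n\geq L^2$. If $H$ and $T$ are $L$-typical, then $H'\dom_LT'$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:rigid} to the composition $\varphi_3\varphi_2\varphi_1$ of independent certificates. If the composition always maps $u$ to $v$, then $\varphi_3\varphi_2$ always maps each possible value of $\varphi_1(u)$ to $v$, and so there is only one such value. The same holds for $\varphi_2\varphi_1(u)$. Hence the four trees contain copies of $Z$ which are matched deterministically by the three certificates.

By Lemma~\ref{lem:pinned}, the components left after deleting the edges of these copies have the same orders in all four trees, and these are at most $L$. So the $L$-cores are corresponding subtrees of the copies of $Z$. (In the unrooted case, the cores are determined by their edges, because the degree bound ensures that the core of $T$ has an edge.) Applying Lemma~\ref{lem:pinned} to $\varphi_2$ and the core of $T'$ gives $H'\dom_LT'$.
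\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
By~\eqref{eq:transfer} and~\eqref{eq:atypical}, the proportion of trees in $\cT_n$ which are not $L$-typical is at most $Cn^{9/2}\exp(-cL^{1/500})+Ce^{-cn}=o(1)$. Apply Corollary~\ref{cor:sandwich} with $H'=H$ and $T'=T$.
\end{proof}

\section{The Width}\label{sec:width}

In this section, we prove Theorem~\ref{th:width}. Theorem~\ref{th:local} suggests that $\cT_n$ behaves like a disjoint union of products of posets of bushes. The width of such a product is governed by a variance. Our task is to show that large bushes add little to this variance, and this is where the polynomial bound on the height is used.

\subsection{Optimal Representations}

The notions and the lemma in this subsection are due to Alekseev and Engel; see~\cite{Alekseev,Engel}. We include the short arguments that we need.

A \emph{representation} of a finite poset $P$ is a function $x:P\to\mathbb R$ such that $x(p)\geq x(q)+1$ whenever $p\succ q$. One example is $\operatorname{rk}(p)$, the number of elements in a longest chain strictly below $p$. The \emph{optimal} representation is the one that minimizes $\sum_px(p)^2$. It has mean zero, and the mean of its square is the \emph{variance} of $P$. If $P$ has height $h$, then the optimal representation satisfies $|x|\leq h$. Indeed, $\max\{\operatorname{rk}-h,\min\{x,\operatorname{rk}\}\}$ is a representation which is pointwise no larger in absolute value, and so it equals $x$.

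\begin{lem}\label{lem:product}
Let $P$ be a product of posets from a fixed finite family, and let $S^2$ be the sum of the variances of the factors. As $S\to\infty$, every antichain in $P$ has at most $(1+o(1))|P|/(S\sqrt{2\pi})$ elements.
\end{lem}

\begin{proof}
Consider one factor, with optimal representation $x$. The Lagrange multipliers form a non-negative flow, directed upwards along pairs $q\prec p$ with $x(p)-x(q)=1$, whose net inflow at each $p$ is $x(p)$. The sum of all flow values is therefore $\sum_px(p)^2$.

Use these flows along every coordinate line of $P$. The net inflow at a point is the sum $X$ of the representations of its coordinates. The outflow $\Omega$ at a uniformly random point is a sum of independent variables, with mean $S^2$ and variance $O(S^2)$. Given an antichain $\cA$, let $U$ be the set of points strictly above some member of $\cA$. All flow leaving $\cA$ enters $U$, and no flow leaves $U$. So $\sum_\cA\Omega\leq\sum_UX\leq|P|\,\E X_+$. For fixed $\delta\in(0,1)$, it follows that
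\[\frac{|\cA|}{|P|}\leq\frac{\E X_+}{(1-\delta)S^2}+\PP\big(\Omega<(1-\delta)S^2\big)\leq\frac{1+o(1)}{(1-\delta)S\sqrt{2\pi}},\]
by the Central Limit Theorem and Chebyshev's Inequality.
\end{proof}

\subsection{The Variance of the Bushes}

Let $\cB_L$ be the set of rooted trees whose branches at the root all have order at most $L$, and let $\cB_{L,b}$ be the poset of those with $b$ vertices. Let $x_L:\cB_L\to\mathbb R$ restrict to the optimal representation on each $\cB_{L,b}$, and let $\sigma_{L,b}^2$ be the variance of this poset. By Corollary~\ref{cor:rooted}, we have $|x_L(B)|\leq C|B|^3$.

Symmetries of the core prevent the bushes of a random tree from being independent. A random automorphism removes this difficulty.

\begin{lem}\label{lem:independent}
Let $T$ be uniformly random in $\cT_n$ with $n>2L$, or in $\cB_{L^2,b}$, and let $\alpha$ be a uniformly random automorphism of $T$. Label the vertices at random. Reveal the $L$-core, the vertex sets of the bushes, the bushes at non-fixed core vertices, and the action of $\alpha$ on the core and on these bushes. Then the bushes at the fixed core vertices are conditionally independent. Each is uniform among the members of $\cB_L$ of its order, and $\alpha$ restricts to a uniformly random automorphism of it.
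\end{lem}

\begin{proof}
All isomorphism classes of a given order give rise to the same number of pairs consisting of a labelled tree and an automorphism. So our pair is uniformly distributed. Its possible completions are obtained by choosing freely, at each fixed core vertex, a labelled member of $\cB_L$ on the prescribed vertex set together with an automorphism of it.
\end{proof}

In the setting of the lemma, define
\[X_L:=\sum_vx_L(B_v),\]
where $v$ ranges over the fixed core vertices. The summands are conditionally independent with mean zero, so
\begin{equation}\label{eq:orthogonal}
\E X_L^2=\E\sum_vx_L(B_v)^2.
\end{equation}
For $T$ uniform in $\cT_n$, denote this quantity by $V_L(n)$.

By Burnside's Lemma, the expected number of fixed core vertices with a given bush $B$ of order $b$ is the expected number of orbits of such vertices. A tree with such an orbit is determined by the rooted tree that remains when the branches of the bush are deleted. By~\eqref{eq:otter}, this expected number is thus at most
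\begin{equation}\label{eq:first}
r_{n-b+1}/a_n\leq Cn\,b^{3/2}\rho^b.
\end{equation}
We also need two tail estimates:
\begin{equation}\label{eq:tails}
\sum_{B\in\cB_L}|B|^{11}\rho^{|B|}\leq CL^{11},\qquad\sum_{\substack{B\in\cB_{L^2}\\ \text{not $L$-typical}}}|B|^8\rho^{|B|}=o(1/L).
\end{equation}
The first holds because a member of $\cB_L$ with root degree $d$ has at most $1+dL$ vertices, and the root degree of $\mathsf B$ has an exponential tail. For the second, the same argument handles trees with root degree at least $L$, and~\eqref{eq:atypical} with $N=L^3$ handles the rest.

\begin{lem}\label{lem:recursion}
If $L$ is sufficiently large and $n>2L^2$, then $V_{L^2}(n)\leq V_L(n)+n/L$.
\end{lem}

\begin{proof}
We construct a representation $y$ of $\cB_{L^2,b}$. Let $U$ be the set of its elements $B$ such that $B'\dom B\dom B''$ for some $L$-typical $B'$ and $B''$. For $B\in U$, let $y(B)$ be the sum of $x_L$ over all bushes at the $L$-core of $B$. By Corollary~\ref{cor:sandwich}, this is a representation of $U$, and $|y|\leq Cb^3$.

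For $B\notin U$, let $y(B):=\operatorname{rk}(B)+M$ if $B$ lies above a member of $U$, and $y(B):=\operatorname{rk}(B)-M$ otherwise. No element outside $U$ lies between two members of $U$. So $y$ is a representation of $\cB_{L^2,b}$ for a suitable $M=O(b^3)$.

Every automorphism of an $L$-typical tree fixes its $L$-core pointwise, so $y=X_L$ on such trees. For $B$ uniform in $\cB_{L^2,b}$, optimality and~\eqref{eq:orthogonal} now give
\[\E x_{L^2}(B)^2\leq\E y(B)^2\leq\E\sum_vx_L(B_v)^2+Cb^6\,\PP(B\text{ is not }L\text{-typical}),\]
where $v$ ranges over the fixed vertices of the $L$-core of $B$.

By Lemma~\ref{lem:independent}, we may apply this to the bush at each fixed vertex of the $L^2$-core of a random $T\in\cT_n$. The fixed vertices of the $L$-cores of these bushes are distinct fixed vertices of the $L$-core of $T$, with the same bushes. So the first terms sum to at most $V_L(n)$. The second terms sum to at most $n/L$, by~\eqref{eq:first} and~\eqref{eq:tails}.
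\end{proof}

\begin{lem}\label{lem:LLN}
Fix $L$, and let $N_b$ be the number of fixed core vertices of a random $T\in\cT_n$ whose bush has order $b$. There are constants $p_b$ such that $\PP(|N_b-p_bn|>\delta n)=O(1/n)$ for all fixed $b$ and $\delta>0$. Moreover,
\[\frac{V_L(n)}n\to\nu_L:=\sum_bp_b\,\sigma_{L,b}^2<\infty,\qquad\text{and}\qquad\nu_3>0.\]
\end{lem}

\begin{proof}
Let $f_m(v)$ indicate that $v$ is fixed, that $L<|T_v|\leq m$ and that the bush at $v$ has order $b$. Let $h_m(v)$ indicate that $|T_v|\leq m$. For $n>m$, we have $0\leq N_b-f_m(T)\leq n-h_m(T)$. As $m\to\infty$, monotone convergence shows that $\kappa(h_m)\to1$ and that $\kappa(f_m)$ increases to a limit $p_b$. The first assertion follows by fixing a large $m$ and applying Lemma~\ref{lem:concentration} and~\eqref{eq:transfer} to $f_m$ and $h_m$, with $\ell=\lfloor n^{1/20}\rfloor$.

We have $V_L(n)=\sum_b\sigma_{L,b}^2\,\E N_b$. So the limit follows from dominated convergence, using~\eqref{eq:first} and~\eqref{eq:tails}. Finally, let $L=3$ and $b=5$. The poset $\cB_{3,5}$ contains $B(2,0)\succ B(1,1)$ by Example~\ref{ex:partitions}, so its variance is positive. Also, $p_5\geq\kappa(f_5)\geq\rho^5/\E|Y_1|>0$.
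\end{proof}

\subsection{Matching Bounds}

We can now bound the width from both sides in terms of $\nu_L$.

\begin{proof}[Proof of Theorem~\ref{th:width}]
Let $w_n$ be the width of $\cT_n$. Let $w^-$ and $w^+$ be the lower and upper limits of $\sqrt{2\pi n}\,w_n/a_n$.

\begin{claim}\label{claim:upper}
If $\nu_L>0$, then $w^+\leq\nu_L^{-1/2}$.
\end{claim}

\begin{proof}
Let $\cA\subseteq\cT_n$ be an antichain and let $\delta\in(0,\nu_L)$. By Lemma~\ref{lem:LLN}, there is a constant $m$ such that $\sum_{b\leq m}N_b\sigma_{L,b}^2\geq(\nu_L-\delta)n$ with probability $1-O(1/n)$. Reveal the data of Lemma~\ref{lem:independent} and all bushes of order greater than $m$. The remaining bushes form a uniformly random point in a product of the posets $\cB_{L,b}$ with $b\leq m$.

Distinct comparable points of this product give comparable trees. These trees are non-isomorphic, since the sums of $x_L$ over their bushes differ. So the points that give a member of $\cA$ form an antichain. By Lemma~\ref{lem:product},
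\[\frac{|\cA|}{a_n}\leq\frac{1+o(1)}{\sqrt{2\pi(\nu_L-\delta)n}}+O(1/n).\qedhere\]
\end{proof}

\begin{claim}\label{claim:lower}
If $L$ is sufficiently large, then $w^-\geq(\nu_L+2/L)^{-1/2}$.
\end{claim}

\begin{proof}
For large $n$, choose $\Lambda=L^{2^i}$ with $n^{1/200}\leq\Lambda\leq n^{1/100}$. Iterating Lemma~\ref{lem:recursion} gives
\[V_\Lambda(n)\leq(\nu_L+2/L+o(1))\,n.\]
By~\eqref{eq:transfer} and~\eqref{eq:atypical}, with probability $1-o(1)$ the random tree $T$ is $\Lambda$-typical and $\alpha$ fixes its root. In this case, $X_\Lambda$ is the sum of $x_\Lambda$ over all bushes of $T$. By Corollary~\ref{cor:sandwich}, the $\Lambda$-typical trees for which this sum lies in a given half-open interval of length one form an antichain. Fix $\delta>0$ and let $f(x):=\exp(-x^2/(2\delta^2n))$. Summing over the intervals between consecutive integers, we obtain
\begin{equation}\label{eq:windows}
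\E f(X_\Lambda)\leq\frac{w_n}{a_n}\big(\delta\sqrt{2\pi n}+2\big)+o(1).
\end{equation}

Given the data of Lemma~\ref{lem:independent}, $X_\Lambda$ is a sum of independent variables with mean zero. Let $S^2$ be its conditional variance, so that $\E S^2=V_\Lambda(n)$. Replace the summands one at a time by Gaussians with the same variances. By Taylor's Theorem, together with~\eqref{eq:first} and~\eqref{eq:tails}, this changes $\E f(X_\Lambda)$ by at most
\[C\|f'''\|_\infty\,\E\sum_v|x_\Lambda(B_v)|^3\leq C\delta^{-3}n^{-3/2}\cdot n\Lambda^{11}=o(1).\]
Evaluating the Gaussian integral and applying Jensen's Inequality, we get
\[\E f(X_\Lambda)=\E\Big(1+\frac{S^2}{\delta^2n}\Big)^{-1/2}+o(1)\geq\Big(1+\frac{V_\Lambda(n)}{\delta^2n}\Big)^{-1/2}+o(1).\]
Comparing with~\eqref{eq:windows} gives $w^-\geq(\delta^2+\nu_L+2/L)^{-1/2}$. Now let $\delta\to0$.
\end{proof}

Since $\nu_3>0$ and every $\nu_L$ is finite, the two claims show that $0<w^-\leq w^+<\infty$. They also show that, for all large $L$,
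\[\nu_L\leq(w^+)^{-2}\leq(w^-)^{-2}\leq\nu_L+2/L.\]
Therefore $w^-=w^+$, and the theorem holds with $\sigma^2=\lim_{L\to\infty}\nu_L$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{th:height} leaves a gap of $\sqrt n\log n$. A chain approaching the upper bound would have to consist mostly of steps along which $\Phi$ drops by roughly $1/n$. We have found no way to sustain such steps, and we expect the lower bound to be correct.

\begin{conj}
The height of $(\cT_n,\dom)$ is $\Theta(n^{3/2})$.
\end{conj}

Our proof expresses $\sigma^2$ through the variances of the finite posets $\cB_{L,b}$, with $0\leq\sigma^2-\nu_L\leq2/L$ for large $L$. We have not estimated it numerically. We have also made no attempt to optimize the exponent $501$ in Theorem~\ref{th:local}, and it is natural to ask whether $L=O(\log n)$ suffices.

Finally, Lemma~\ref{lem:size} supplies simple tests for comparability. Together with~\eqref{eq:sum} and Jensen's Inequality, it shows that $H\dom T$ in $\cT_n$ implies $\sum_{u\in V(H)}f(s(u))\leq\sum_{v\in V(T)}f(s(v))$ for every concave non-decreasing $f$ on $[0,n/2]$. Taking $f(s)=s(n-s)$, we see that the average distance between two vertices in $H$ is at most that in $T$.

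\begin{thebibliography}{99}

\bibitem{Alekseev} V.~B. Alekseev. The number of monotone $k$-valued functions. \emph{Problemy Kibernet.}, 28:5--24, 1974.

\bibitem{BCNS} N.~Behague, G.~Crudele, J.~A. Noel, and L.~M. Simbaqueba. Sidorenko-type inequalities for pairs of trees. arXiv:2305.16542, 2023.

\bibitem{BFKV} M.~Bodirsky, \'E.~Fusy, M.~Kang, and S.~Vigerske. Boltzmann samplers, P\'olya theory, and cycle pointing. \emph{SIAM J. Comput.}, 40:721--769, 2011.

\bibitem{CL} P.~Csikv\'ari and Z.~Lin. Graph homomorphisms between trees. \emph{Electron. J. Combin.}, 21(4):P4.9, 2014.

\bibitem{Engel} K.~Engel. \emph{Sperner Theory}. Cambridge University Press, 1997.

\bibitem{GMNR} D.~Galvin, E.~McMillon, JD Nir, and A.~Redlich. Long paths need not minimize $H$-colorings among trees. arXiv:2510.18770, 2025.

\bibitem{GK} C.~Greene and D.~J. Kleitman. Longest chains in the lattice of integer partitions ordered by majorization. \emph{European J. Combin.}, 7:1--10, 1986.

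\bibitem{Hoffman} A.~J. Hoffman. Three observations on nonnegative matrices. \emph{J. Res. Nat. Bur. Standards Sect. B}, 71B:39--41, 1967.

\bibitem{KR} S.~Kopparty and B.~Rossman. The homomorphism domination exponent. \emph{European J. Combin.}, 32:1097--1114, 2011.

\bibitem{Leontovich} A.~M. Leontovich. The number of mappings of graphs, an ordering of graphs, and Muirhead's theorem. \emph{Problemy Peredachi Informatsii}, 25(2):91--104, 1989.

\bibitem{OpenAI} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, github.com/openai/math, 2026.

\bibitem{Otter} R.~Otter. The number of trees. \emph{Ann. of Math. (2)}, 49:583--599, 1948.

\bibitem{PS} K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields}, 170:801--820, 2018.

\bibitem{Saglam} M.~Sa\u{g}lam. Near log-convexity of measured heat in (discrete) time and consequences. In \emph{59th IEEE Symposium on Foundations of Computer Science}, pages 967--978, 2018.

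\bibitem{Sidorenko} A.~Sidorenko. A partially ordered set of functionals corresponding to graphs. \emph{Discrete Math.}, 131:263--277, 1994.

\end{thebibliography}
\end{document}
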